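\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs,enumitem,xspace}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}\xspace}
\newcommand{\ELHr}{\ensuremath{\mathcal{ELH}^r}\xspace}
\newcommand{\NC}{\mn{N_C}}
\newcommand{\NR}{\mn{N_R}}
\newcommand{\NI}{\mn{N_I}}
\newcommand{\NV}{\mn{N_V}}
\newcommand{\NM}{\mn{N_M}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Umc}{\mathcal{U}}
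\newcommand{\Sat}{\Omc_\infty}
\newcommand{\Can}{{\Imc_\Omc}}
\newcommand{\ind}{\mn{ind}(\Omc)}
\newcommand{\aux}{\mn{aux}(\Omc)}
\newcommand{\ran}{\mn{ran}}
\newcommand{\pre}{\mn{pre}}
\newcommand{\CR}[1]{\ensuremath{\mn{CR}_{#1}}}
\newcommand{\isa}{\sqsubseteq}
\newcommand{\sub}[1]{\sqsubseteq_{#1}}

\title{A Direct Completeness Proof for Provenance in \ELHr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the completion theorem of Bourgaux, Ozaki, Pe\~naloza
and Predoiu: their rules derive exactly the provenance-annotated assertions that
an \ELHr ontology entails, in polynomial time when the size of the annotations is
bounded. The original completeness argument runs two nested inductions over a
chase. We instead write down a model from the saturated ontology and check each
form of axiom once, with no induction. We also shorten the proof of their theorem
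on conjunctive queries, and show that this second theorem must be restricted to
polynomials without repeated monomials.
\end{abstract}

\section{Introduction}

The description logics of the \EL family owe their tractability to
\emph{completion}: a few inference rules are applied to an ontology until nothing
new appears, and consequences are then looked up in the result \citep{BBL05}.
Semiring provenance, which originates in databases \citep{GKT07}, asks for more
than a yes or a no. Each input statement receives a token, and a consequence is
annotated with products of tokens that record which statements were used together
to obtain it. \citet{CLOPX19} gave such annotations a model-theoretic semantics
for DL-Lite, and \citet{BOPP20} extended it to \ELHr, taking the product to be
idempotent.

\begin{example}\label{ex:thesis}
Give the fact $\mn{Thesis}(a)$ the token $u$, and give the axioms
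\[
\mn{Thesis}\isa\exists\mn{advisor},\qquad
\ran(\mn{advisor})\isa\mn{Prof},\qquad
\exists\mn{advisor}.\mn{Prof}\isa\mn{Supervised}
\]
the tokens $v_1,v_2,v_3$. Then $\mn{Supervised}(a)$ follows with provenance
$uv_1v_2v_3$. The argument passes through an advisor who has no name. The edge to
this advisor carries $uv_1$, and the advisor is a $\mn{Prof}$ with provenance
$uv_1v_2$.
\end{example}

The main theorem of \citet[Theorem~7]{BOPP20} says that their completion rules
find exactly the entailed annotated assertions. The difficulty is completeness,
and it comes from unnamed elements such as the advisor above. The original proof
builds a model by a chase with ten rules. An induction with eight cases shows that
the chase adds no underived assertion, and one of these cases needs a second
induction, with seven cases, over the history of an unnamed element.

We avoid the chase by saying in advance what holds at an unnamed element. Each of
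its concept memberships either holds everywhere, or is inherited from the edge
that leads to it. Both kinds can be read off the saturated ontology. This gives an
explicit interpretation, and two short case distinctions show that it is a model
(Section~\ref{sec:completion}). We keep the original rules, semantics and time
bound. We then turn to the theorem on conjunctive queries
\citep[Theorem~19]{BOPP20}. It fails when repeated monomials are counted, and we
give a short proof for polynomials without repetitions
(Section~\ref{sec:queries}). The appendix contains all proofs, which rely on no
earlier result.

\section{Provenance for \ELHr}\label{sec:prelim}

We recall the framework of \citet{BOPP20}.

\subsection{Basic Notions}

Fix disjoint countably infinite sets $\NC$, $\NR$, $\NI$ and $\NV$ of concept
names, role names, individual names and provenance variables. A \emph{monomial} is
a finite product of variables. The product is associative, commutative and
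idempotent, so we identify a monomial $m$ with its set of variables, write $|m|$
for their number, and write $1$ for the empty product. The set of monomials is
$\NM$. A \emph{polynomial} is a finite non-empty sum of monomials, possibly with
repetitions.

Both theorems concern ontologies in normal form, so we define only these. An
\emph{axiom} is an \emph{assertion} $B(a)$ or $R(a,b)$, or one of the
\emph{inclusions}
\[
A\isa B,\qquad A\sqcap A'\isa B,\qquad A\isa\exists R,\qquad
\exists R.A\isa B,\qquad \ran(R)\isa B,\qquad R\isa S,
\]
where $A,A'\in\NC\cup\{\top\}$, $B\in\NC$, $R,S\in\NR$ and $a,b\in\NI$. We do not
distinguish $A\sqcap A'$ from $A'\sqcap A$. The original proof uses the same
convention when it applies rule \CR{8} below to either conjunct.

\subsection{Annotated Ontologies}

An \emph{ontology} $\Omc$ is a finite set of pairs $(\alpha,v)$, with $\alpha$ an
axiom and $v\in\NV\cup\{1\}$. Its size is $|\Omc|$ and its set of individual names
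is $\ind$. An \emph{interpretation} $\Imc$ has a non-empty domain $\Delta^\Imc$
and assigns to names $a^\Imc\in\Delta^\Imc$,
$B^\Imc\subseteq\Delta^\Imc\times\NM$ and
$R^\Imc\subseteq\Delta^\Imc\times\Delta^\Imc\times\NM$.\footnote{The original
definition embeds $\NM$ in a separate domain of monomials. We identify $\NM$ with
its image there.} We call the triples in $R^\Imc$ \emph{edges}, and set
\begin{align*}
\top^\Imc&=\Delta^\Imc\times\{1\},\\
(A\sqcap A')^\Imc&=\{(d,mn)\mid (d,m)\in A^\Imc,\ (d,n)\in A'^\Imc\},\\
(\exists R.A)^\Imc&=\{(d,mn)\mid (d,e,m)\in R^\Imc,\ (e,n)\in A^\Imc
   \text{ for some } e\},\\
(\exists R)^\Imc&=\{(d,m)\mid (d,e,m)\in R^\Imc\text{ for some } e\},\\
\ran(R)^\Imc&=\{(e,m)\mid (d,e,m)\in R^\Imc\text{ for some } d\}.
\end{align*}
Then $\Imc$ \emph{satisfies} $(A(a),m)$ if $(a^\Imc,m)\in A^\Imc$, and
$(R(a,b),m)$ if $(a^\Imc,b^\Imc,m)\in R^\Imc$. It satisfies an annotated inclusion
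$(E\isa F,m)$ if $(\vec d,n)\in E^\Imc$ always implies $(\vec d,nm)\in F^\Imc$. A
\emph{model} of $\Omc$ satisfies all its members, and $\Omc\models(\alpha,m)$
means that all models satisfy $(\alpha,m)$.

\subsection{Annotated Queries}

A \emph{query} $q$ is an existentially closed conjunction of atoms $B(t,z)$ and
$R(s,t,z)$. The \emph{terms} $s,t$ are variables or individual names, and each
atom has its own \emph{annotation variable} $z$. A \emph{match} of $q$ in $\Imc$
sends terms to $\Delta^\Imc$ and annotation variables to $\NM$, so that each
individual name $a$ goes to $a^\Imc$ and all atoms hold. The \emph{monomial of the
match} is the product of the values of the annotation variables. We write
$\Imc\models(q,m_1+\dots+m_j)$ if there are $j$ distinct matches with monomials
$m_1,\dots,m_j$, and $\Omc\models(q,p)$ if $\Imc\models(q,p)$ for all models
$\Imc$ of $\Omc$.

\section{Reasoning with Annotated \ELHr Ontologies}\label{sec:completion}

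\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
& premises & conclusion\\
\midrule
\CR{0} & ($X\in\NC\cup\NR\cup\{\top\}$ occurs in the ontology) & $X\isa X$\\
\CR{1} & $R_1\isa R_2,\ \ R_2\isa R_3$ & $R_1\isa R_3$\\
\CR{2} & $R\isa S,\ \ \ran(S)\isa A$ & $\ran(R)\isa A$\\
\CR{3} & $A\isa\exists R,\ \ R\isa S$ & $A\isa\exists S$\\
\CR{4} & $A\isa B,\ \ B\isa C$ & $A\isa C$\\
\CR{5} & $A\isa B,\ \ B\isa\exists R$ & $A\isa\exists R$\\
\CR{6} & $A\isa B_1,\ \ A\isa B_2,\ \ B_1\sqcap B_2\isa C$ & $A\isa C$\\
\CR{7} & $\ran(R)\isa B_1,\ \ \ran(R)\isa B_2,\ \ B_1\isa C_1,\ \ B_2\isa C_2,\ \
          C_1\sqcap C_2\isa C$ & $\ran(R)\isa C$\\
\CR{8} & $\top\isa B,\ \ A\sqcap B\isa C$ & $A\isa C$\\
\CR{9} & $A\isa\exists S,\ \ \ran(S)\isa B,\ \ B\isa C,\ \ S\isa R,\ \
          \exists R.C\isa D$ & $A\isa D$\\
\CR{10} & $A\isa\exists R,\ \ \top\isa B,\ \ \exists R.B\isa C$ & $A\isa C$\\
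\midrule
\CR{11} & ($a\in\ind$) & $\top(a)$\\
\CR{12} & $R(a,b),\ \ R\isa S$ & $S(a,b)$\\
\CR{13} & $A(a),\ \ A\isa B$ & $B(a)$\\
\CR{14} & $A_1(a),\ \ A_2(a),\ \ A_1\sqcap A_2\isa B$ & $B(a)$\\
\CR{15} & $R(a,b),\ \ A(b),\ \ \exists R.A\isa B$ & $B(a)$\\
\CR{16} & $R(a,b),\ \ \ran(R)\isa A$ & $A(b)$\\
\bottomrule
\end{tabular}
\caption{The rules of \citet{BOPP20}; the letters $A,B,C,D$ range over
$\NC\cup\{\top\}$. The premises carry arbitrary monomials and the conclusion
carries their product, which is $1$ for \CR{0} and \CR{11}.}
\label{tab:rules}
\end{table}

The \emph{$k$-saturation} $\Omc_k$ is obtained from $\Omc$ by exhaustively
applying the rules of Table~\ref{tab:rules}, adding only those conclusions whose
monomial has at most $k$ variables. Without this bound we obtain the
\emph{saturation} $\Sat$.

\begin{restatable}{theorem}{Completion}\label{thm:completion}
Let $\Omc$ be an ontology, $k\geq 0$, and $m$ a monomial with $|m|\leq k$.
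\begin{enumerate}[noitemsep]
\item $\Omc_k$ can be computed in time $|\Omc|^{O(k+1)}$.
\item For every assertion $\alpha$ with individual names in $\ind$, we have
  $\Omc\models(\alpha,m)$ iff $(\alpha,m)\in\Omc_k$.
\item For $c\in\NI\setminus\ind$, we have $\Omc\models(B(c),m)$ iff
  $(\top\isa B,m)\in\Omc_k$, and $\Omc$ entails no role assertion involving $c$.
\end{enumerate}
\end{restatable}

Points 1 and 2 are Theorem~7 of \citet{BOPP20}. The restriction to $\ind$ appears
there only in the proof. It is necessary, since $\{(\top\isa B,v)\}$ entails
$(B(c),v)$ for every $c$. Point~3 covers the assertions that it leaves out.

We now define the model behind completeness. Abbreviate $(E\isa F,m)\in\Sat$ by
$E\sub{m}F$. The domain consists of $\ind$ and a new element $d_S^n$ for every
$S\in\NR$ and $n\in\NM$, which stands for the target of an $S$-edge annotated with
$n$. Each element $x$ has a \emph{label} $L(x)$, a set of pairs $(A,m)$ with
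$A\in\NC\cup\{\top\}$:
\begin{align*}
L(a)&=\{(A,m)\mid (A(a),m)\in\Sat\},\\
L(d_S^n)&=\underbrace{\{(A,m)\mid \top\sub{m}A\}}_{\text{\emph{global} pairs}}
 \ \cup\
 \underbrace{\{(A,nss')\mid \ran(S)\sub{s}B\sub{s'}A\text{ for some }B\}}
 _{\text{\emph{inherited} pairs}}.
\end{align*}
Say that $x$ \emph{requests} $d_S^n$ if $n=mu$ for some $(A,m)\in L(x)$ and
$(A\isa\exists S,u)\in\Omc$. The interpretation $\Imc$ is given by
\begin{align*}
B^\Imc&=\{(x,m)\mid (B,m)\in L(x)\},\\
R^\Imc&=\{(a,b,m)\mid (R(a,b),m)\in\Sat\}\ \cup\
        \{(x,d_S^n,nr)\mid x\text{ requests }d_S^n\text{ and }S\sub{r}R\}.
\end{align*}
Names in $\ind$ denote themselves. All other individual names denote $d_{S_0}^1$,
for a fixed role name $S_0$ that does not occur in $\Omc$.

\begin{example}
Add $(\mn{Thesis}(b),u')$ to Example~\ref{ex:thesis}. Then $a$ requests
$d_{\mn{advisor}}^{uv_1}$ and $b$ requests $d_{\mn{advisor}}^{u'v_1}$. These
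elements inherit $(\mn{Prof},uv_1v_2)$ and $(\mn{Prof},u'v_1v_2)$, respectively.
Merging them would force $(\mn{Supervised}(a),uu'v_1v_2v_3)$, which is not
entailed.
\end{example}

Individuals and unnamed elements obey the same two closure conditions.

\begin{restatable}{lemma}{Labels}\label{lem:labels}
The following hold for every element $x$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $(A,m)\in L(x)$ and $A\sub{r}B$, then $(B,mr)\in L(x)$.
\item If $(A_1,m_1),(A_2,m_2)\in L(x)$ and $A_1\sqcap A_2\sub{r}B$, then
  $(B,m_1m_2r)\in L(x)$.
\end{enumerate}
\end{restatable}

\begin{restatable}{proposition}{Model}\label{prop:model}
$\Imc$ is a model of $\Omc$.
\end{restatable}

Completeness follows at once, because the assertions over $\ind$ that hold in
$\Imc$ are by definition those in $\Sat$. The proof also shows that two of the
rules are not needed.

\begin{restatable}{corollary}{Single}\label{cor:single}
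Theorem~\ref{thm:completion} remains true without \CR{5} and \CR{6}. For an
assertion $\alpha$, one can decide $\Omc\models(\alpha,m)$ in time
$2^{O(|m|)}\cdot|\Omc|^{O(1)}$.
\end{restatable}

\section{Query Answering with Provenance}\label{sec:queries}

This section is independent of the previous one. \citet{BOPP20} answer a query $q$
by evaluating a rewriting $q^*$ over a finite model $\Can$, following the combined
approach of \citet{LTW09}. As they do, we assume that the individual names of $q$
occur in $\Omc$.

Let $\aux$ consist of the elements $d_S^n$ such that $S$ and all variables of $n$
occur in $\Omc$. The domain of $\Can$ is $\ind\cup\aux$, which we assume to be
non-empty. Start with the assertions of $\Omc$ and apply the following rules
exhaustively.
\begin{enumerate}[label=\textbf{R\arabic*},noitemsep]
\item If $(C\isa B,v)\in\Omc$ with $B\in\NC$, and $(x,m)$ is in $C$, add $(x,mv)$
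  to $B$.
\item If $(A\isa\exists S,v)\in\Omc$ and $(x,m)$ is in $A$, add
  $(x,d_S^{mv},mv)$ to $S$.
\item If $(R\isa S,v)\in\Omc$ and $(x,y,m)$ is in $R$, add $(x,y,mv)$ to $S$.
\end{enumerate}
The result is a model of $\Omc$ by construction. The original definition also
supplies all entailed assertions and range restrictions at the outset. This gives
the same $\Can$, since a model already satisfies them.

Let $\sim$ be the least equivalence relation on the terms of $q$ such that
\[
R(s,t,z),\,R'(s',t',z')\in q\ \text{ and }\ t\sim t'
\quad\text{imply}\quad s\sim s'. \tag{$\dagger$}
\]
For each class $\chi$, fix a representative $t_\chi$, and let $\pre(\chi)$ be the
set of terms $s$ that occur in an atom $R(s,t,z)$ with $t\in\chi$. Let $G_q$ be
the graph on the classes that has, for every such atom, an arc from the class of
$s$ to $\chi$. The rewriting $q^*$ extends $q$ by two formulas that contribute no
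provenance. Its matches in $\Can$ are the matches $\pi$ of $q$ that meet these
conditions:
\begin{itemize}[noitemsep,leftmargin=3em]
\item[$(\varphi_1)$] if $y$ is a variable and a cycle of $G_q$ is reachable from
  its class, then $\pi(y)\notin\aux$;
\item[$(\varphi_2)$] if $\pi(t_\chi)\in\aux$, then $\pi$ is constant on
  $\pre(\chi)$.
\end{itemize}
The variables in $(\varphi_1)$ form the set called $\mn{Cyc}$ in the original.
Theorem~19 of \citet{BOPP20} states that $\Omc\models(q,p)$ iff
$\Can\models(q^*,p)$, for every polynomial $p$. This cannot hold in general,
because a model may have fewer matches than $\Can$.

\begin{example}\label{ex:repeat}
Let $\Omc=\{(A(a),u),(A\isa\exists R,v),(\ran(R)\isa A,w)\}$ and
$q=\exists xyz.\,R(x,y,z)$. Conditions $(\varphi_1)$ and $(\varphi_2)$ are
vacuous, and
\[
R^\Can=\{(a,d_R^{uv},uv),\ (d_R^{uv},d_R^{uvw},uvw),\ (d_R^{uvw},d_R^{uvw},uvw)\}.
\]
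Hence $\Can\models(q^*,uvw+uvw)$. However, $\Omc$ has a one-element model $\Jmc$
with $A^\Jmc=\{(a,u),(a,uvw)\}$ and $R^\Jmc=\{(a,a,uv),(a,a,uvw)\}$, where only
one match has monomial $uvw$. So $\Omc\not\models(q,uvw+uvw)$.
\end{example}

\begin{restatable}{theorem}{Queries}\label{thm:queries}
If no monomial is repeated in $p$, then $\Omc\models(q,p)$ iff
$\Can\models(q^*,p)$.
\end{restatable}

If the semantics is read so that one match may serve several equal summands, then
repetitions have no effect, and Theorem~\ref{thm:queries} gives the original
statement for all $p$.

\section{Discussion and Conclusions}

Completeness of annotated completion for \ELHr can be proved with one explicit
model and no induction. The division into global and inherited pairs also accounts
for the shape of the calculus: \CR{8} and \CR{10} handle the former, and \CR{7}
and \CR{9} the latter. We have not revisited the results of \citet{BOPP20} on
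normalisation, reductions between entailment problems, polynomial space, or
relevance.

\mypar{Related work}
Reading a model off a saturated set is the classical way to prove completeness for
\EL without annotations \citep{BBL05,KKS14}. The elements $d_S^n$, and the reason
for indexing them by monomials, are due to \citet{BOPP20}, who use them for
queries and compute their concept memberships by iteration. Our contribution is
the closed form of the labels, which lets these elements replace the chase in the
proof of the completion theorem. The proof of Theorem~\ref{thm:queries} follows
\citet{LTW09} in using an unravelling and an induction over the classes of $\sim$.
It saves work by mapping a match of $q^*$ straight into an arbitrary model, so
that we need neither a quotient query nor universality of the unravelling.

\citet{Pen21} uses weighted tree automata to place annotated subsumption in NP.
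\citet{BOP23} develop a semantics for arbitrary commutative semirings and a logic
with inverse roles. They give completion and query rewriting algorithms for
why-provenance. Their theorems concern different rules, and our comparison of
proofs is with \citet{BOPP20} only. We know of no other proof of
Theorem~\ref{thm:completion} for the rules of Table~\ref{tab:rules}.

\section*{Proofs for Section~\ref{sec:completion}}

\Labels*
\begin{proof}
For $x\in\ind$, the two points are \CR{13} and \CR{14}. Let $x=d_S^n$.

(a) Apply \CR{4} to the inclusion with right-hand side $A$ that witnesses
$(A,m)\in L(x)$.

(b) Suppose that one of the two pairs is global, say $\top\sub{m_2}A_2$. Then
\CR{8} gives $A_1\sub{m_2r}B$, and (a) applies. Otherwise both are inherited, so
$m_i=ns_is_i'$ with $\ran(S)\sub{s_i}B_i\sub{s_i'}A_i$ for $i=1,2$. Put
$s=s_1s_1's_2s_2'r$. Then \CR{7} and \CR{0} give $\ran(S)\sub{s}B\sub{1}B$. Hence
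$(B,ns)\in L(x)$, and $ns=m_1m_2r$ because $nn=n$.
\end{proof}

\Model*
\begin{proof}
If $A$ occurs in $\Omc$, then $(x,m)\in A^\Imc$ implies $(A,m)\in L(x)$. This is
the definition for a concept name, and follows from \CR{11} and \CR{0} for $\top$.
Now consider $(\alpha,v)\in\Omc$.
\begin{itemize}
\item If $\alpha$ is an assertion, it holds because $\Omc\subseteq\Sat$.
\item If $\alpha$ is $A\isa B$ or $A\sqcap A'\isa B$, use Lemma~\ref{lem:labels}.
\item Let $\alpha$ be $A\isa\exists S$ and $(A,m)\in L(x)$. Then $x$ requests
  $d_S^{mv}$, and $S\sub{1}S$ by \CR{0}. So $(x,d_S^{mv},mv)\in S^\Imc$.
\end{itemize}
The three remaining forms of axiom impose a condition on each edge in $R^\Imc$.
For an edge between individuals, the conditions are \CR{12}, \CR{16} and \CR{15}.
So take an edge $(x,d_S^n,nr)$, where $x$ requests $d_S^n$ and $S\sub{r}R$.
\begin{itemize}
\item Let $\alpha$ be $R\isa R'$. By \CR{1}, $S\sub{rv}R'$, so
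  $(x,d_S^n,nrv)\in R'^\Imc$.
\item Let $\alpha$ be $\ran(R)\isa B$. By \CR{2} and \CR{0},
  $\ran(S)\sub{rv}B\sub{1}B$, so $(B,nrv)\in L(d_S^n)$.
\item Let $\alpha$ be $\exists R.C\isa D$ and $(C,m')\in L(d_S^n)$. We need
  $(D,nrm'v)\in L(x)$. The request provides $(A,m)\in L(x)$ and
  $A\sub{u}\exists S$ with $n=mu$.

  If $(C,m')$ is global, then \CR{3} and \CR{10} give $A\sub{urm'v}D$, and
  Lemma~\ref{lem:labels}(a) gives $(D,nrm'v)\in L(x)$.

  If it is inherited, then $m'=nss'$ with $\ran(S)\sub{s}B\sub{s'}C$. Now \CR{9}
  gives $A\sub{uss'rv}D$, and Lemma~\ref{lem:labels}(a) gives
  $(D,nss'rv)\in L(x)$. This is the required pair because $nn=n$.\qedhere
\end{itemize}
\end{proof}

\Completion*
\begin{proof}
(1) A conclusion has at most three symbols that are names from $\Omc$ or $\top$,
and carries one of at most $(|\Omc|+1)^k$ monomials. So $|\Omc|^{O(k+1)}$
conclusions are added, and each can be found by trying all tuples of at most five
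premises.

For (2) and (3), note that the monomial of a conclusion contains those of its
premises. A derivation of an axiom annotated with $m$ therefore uses only subsets
of $m$, and we may replace $\Omc_k$ by $\Sat$.

($\Leftarrow$) We check that the rules are sound. Let $\Jmc$ satisfy the premises
of a rule, annotated with $m_1,\dots,m_j$ in the order of Table~\ref{tab:rules}.
Rules \CR{0} and \CR{11} are trivial. For \CR{1}--\CR{5} and \CR{12}--\CR{16},
apply the premises one after the other. For the remaining rules, let $(d,n)$
belong to the left-hand side of the conclusion. All premises but the last give
\[
\begin{array}{lll}
\CR{6}: & (d,nm_1)\in B_1^\Jmc, & (d,nm_2)\in B_2^\Jmc;\\
\CR{7}: & (d,nm_1m_3)\in C_1^\Jmc, & (d,nm_2m_4)\in C_2^\Jmc;\\
\CR{8}: & (d,n)\in A^\Jmc, & (d,m_1)\in B^\Jmc;\\
\CR{9}: & (d,e,nm_1m_4)\in R^\Jmc, & (e,nm_1m_2m_3)\in C^\Jmc
          \quad\text{for some }e;\\
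\CR{10}: & (d,e,nm_1)\in R^\Jmc, & (e,m_2)\in B^\Jmc\quad\text{for some }e.
\end{array}
\]
In each line the two monomials have product $nm_1\cdots m_{j-1}$, so the last
premise yields the conclusion. Thus $\Omc$ entails every member of $\Sat$. For
(3), note also that $(\top\isa B,m)$ entails $(B(c),m)$.

($\Rightarrow$) By Proposition~\ref{prop:model}, every entailed assertion holds in
$\Imc$. If its individual names are in $\ind$, it belongs to $\Sat$ by the
definition of $\Imc$. This proves (2). For (3), recall that $c^\Imc=d_{S_0}^1$ and
that $S_0$ does not occur in $\Sat$. So the label of $c^\Imc$ has only global
pairs, no edge enters $c^\Imc$, and no edge leads from it to an element denoted by
an individual name.
\end{proof}

\Single*
\begin{proof}
The proofs of Lemma~\ref{lem:labels} and Proposition~\ref{prop:model} use neither
\CR{5} nor \CR{6}. For the time bound, keep only the conclusions annotated with
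one of the $2^{|m|}$ subsets of $m$.
\end{proof}

\section*{Proofs for Section~\ref{sec:queries}}

Let $\Jmc$ be a model of $\Omc$. We give every element of $\Can$ a non-empty set
of \emph{images} in $\Jmc$. The only image of $a\in\ind$ is $a^\Jmc$. The images
of $d_S^n$ are the elements $e$ with $(e,n)\in\ran(S)^\Jmc$ or, if there are none,
all elements of $\Jmc$.

\begin{lemma}\label{lem:images}
Let $e$ be an image of $x$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $(x,m)\in A^\Can$, then $(e,m)\in A^\Jmc$.
\item If $(x,b,m)\in R^\Can$ and $b\in\ind$, then $x\in\ind$ and
  $(e,b^\Jmc,m)\in R^\Jmc$.
\item If $(x,d_S^n,m)\in R^\Can$, then $(e,n)\in(\exists S)^\Jmc$, and $m=nr$ for
  some $r$ such that $\Jmc$ satisfies $(S\isa R,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the construction of $\Can$. The assertions of $\Omc$ hold in
$\Jmc$, and (a) is trivial for $\top$. Since $\Jmc$ satisfies the axiom being
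applied, \textbf{R2} preserves (c), with $r=1$, and \textbf{R3} preserves (b) and
(c).

For \textbf{R1}, consider an $R$-edge $(x,y,m)$ built so far. By (b) and (c),
every image of $x$ has an $R$-edge annotated with $m$ to an image of $y$. Also,
every image of $y$ has an incoming $R$-edge annotated with $m$. Indeed, if
$y=d_S^n$, then (c) shows that $\Jmc$ has an $S$-edge annotated with $n$, so the
images of $y$ are exactly the targets of such edges. Together with (a), these two
facts show that if $(x,m)$ is currently in the left-hand side $C$ of the axiom,
then $(e,m)\in C^\Jmc$ for every image $e$ of $x$. Hence \textbf{R1} preserves
(a).
\end{proof}

\Queries*
\begin{proof}
As the summands of $p$ are distinct, we may assume that $p$ is a single monomial.

($\Rightarrow$) We unravel $\Can$. The elements of $\Umc$ are the words
$xd_1\cdots d_j$ with $j\geq0$, $x\in\Delta^\Can$ and $d_i\in\aux$. Let $\tau(w)$
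be the last letter of $w$. Interpret individual names as in $\Can$, and put
\begin{align*}
B^\Umc&=\{(w,m)\mid(\tau(w),m)\in B^\Can\},\\
R^\Umc&=\{(a,b,m)\in R^\Can\mid a,b\in\ind\}\cup
        \{(w,wd,m)\mid d\in\aux,\ (\tau(w),d,m)\in R^\Can\}.
\end{align*}
The map $\tau$ preserves all tuples and reflects concept names, so $\Umc$
satisfies the axioms handled by \textbf{R1}. The assertions and the axioms handled
by \textbf{R2} and \textbf{R3} carry over directly from $\Can$. Thus $\Umc$ is a
model of $\Omc$, and $q$ has a match $\sigma$ in $\Umc$ with monomial $p$.
Applying $\tau$ to the values of the terms gives a match $\pi$ in $\Can$ with the
same monomial.

In $\Umc$, an edge either joins two individuals or leads from a word $w$ to a word
$wd$. So the equivalence relation ``$\sigma(s)=\sigma(t)$, or both lie in $\ind$''
satisfies $(\dagger)$, and therefore contains $\sim$. Now let $\pi(t)\in\aux$ and
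let $\chi$ be the class of $t$. Then $\sigma$ maps all of $\chi$ to one word
outside $\ind$. It maps all of $\pre(\chi)$ to that word without its last letter,
which gives $(\varphi_2)$. Every arc leaving $\chi$ leads to a class that is
mapped to a single longer word. Repeating this, no cycle is reachable from $\chi$,
which gives $(\varphi_1)$.

($\Leftarrow$) Let $\pi$ be a match of $q^*$ in $\Can$ with monomial $p$, and let
$\Jmc$ be a model of $\Omc$. Call a class \emph{auxiliary} if $\pi$ maps one of
its members into $\aux$. That member is a variable, so by $(\varphi_1)$ no cycle
is reachable from an auxiliary class.

We first show that $\pi$ is constant on every auxiliary class $\chi$, by induction
on the length of the longest path from $\chi$ in $G_q$. By minimality, $\sim$ is
the equivalence relation generated by the pairs of terms that lie in a common set
$\pre(\chi')$. So it suffices to show that $\pi$ is constant on $\pre(\chi')$
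whenever this set contains some $s\in\chi$ with $\pi(s)\in\aux$. In that case
there is an atom $R(s,t,z)$ with $t\in\chi'$, and $\pi(t)\in\aux$ by
Lemma~\ref{lem:images}(b). Thus $\chi'$ is an auxiliary successor of $\chi$. By
induction $\pi(t_{\chi'})=\pi(t)$, and $(\varphi_2)$ applies.

We now define a match $h$ in $\Jmc$ that agrees with $\pi$ on annotation variables
and sends every term $t$ to an image of $\pi(t)$. This determines $h(t)$ when
$\pi(t)\in\ind$. The other terms make up the auxiliary classes. We treat these in
topological order, giving each a single value. Let $\pi$ map $\chi$ to $d_S^n$. If
$\pre(\chi)$ is empty, choose any image of $d_S^n$. Otherwise $\pre(\chi)$ lies in
one class by $(\dagger)$, and $\pi$ is constant on it by $(\varphi_2)$, so $h$
already maps all of it to one element $e$. By Lemma~\ref{lem:images}(c), there is
an edge $(e,e',n)\in S^\Jmc$. We map $\chi$ to $e'$, which is an image of $d_S^n$.

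By the second half of Lemma~\ref{lem:images}(c), this choice satisfies all role
atoms whose second term is in $\chi$. The role atoms whose second term is in no
auxiliary class hold by Lemma~\ref{lem:images}(b), and the concept atoms hold by
Lemma~\ref{lem:images}(a). So $h$ is a match of $q$ in $\Jmc$ with monomial $p$.
\end{proof}

\end{document}
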